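# Heterotic ambitwistor strings on general backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heterotic ambitwistor string is known to give the non-linear Yang–Mills equations as an anomaly, but only in a formal limit in which the level $k$ of its current algebra vanishes and gravity decouples. For $k\neq0$ a gauge anomaly has remained unresolved.

In this paper the model is coupled to all of its Neveu–Schwarz fields, at any non-zero level and in any dimension. The gauge anomaly is cancelled by a Green–Schwarz transformation. It is shown that, at the critical central charge, the BRST charge is nilpotent if and only if the background solves the equations of an explicit Weyl invariant four-derivative action, in a particular Weyl gauge. A second gauge of the same action gives the exact background equations of the heterotic chiral string at finite tension. As an application, gauge theory plane waves are completed to exact backgrounds at every level.

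## 1 Introduction

String theory derives spacetime field equations from the consistency of a two-dimensional quantum field theory. For conventional strings this theory is interacting, and the equations emerge one order in $\alpha'$ at a time. Ambitwistor strings [1] remain free on curved backgrounds, so their anomalies can be found in closed form. For the type II model they are the NS-NS supergravity equations [2].

Less is known about the heterotic model. Adamo, Casali and Nekovar [3] coupled it to a gauge field on flat spacetime and obtained the Yang–Mills equations. This is the first main result of Nekovar's thesis [4]. It requires the formal limit $k\to0$. At $k\ne0$ they found gauge dependent anomalies, including a Chern–Simons term, and suggested that a resolution would involve the other background fields.

These fields have been studied around flat space. Their amplitudes belong to an $R^2$ gravity [5] which is a double copy [6]. In four dimensions it is identified with the Berkovits–Witten theory [7], whose Lagrangian was determined from amplitudes in [8]. Berkovits and Lize [9] derived the quadratic ten-dimensional action from the BRST operator, and asked whether its interacting completion generalises conformal supergravity. A pure spinor version has been put on curved backgrounds, but only classically on the worldsheet [10]. To our knowledge, the non-linear quantum consistency conditions at $k\neq0$ have not been found.

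We find them here. The background consists of a metric, a dilaton $\phi$ (twice the field $\Phi$ of [4]), a gauge field $A$, a two-form $B$, a three-form $C$ and an auxiliary symmetric tensor $h$. The field strength $\mathcal H$ of $B$ obeys
$$d\mathcal H=k\,F^{\mathsf a}\wedge F^{\mathsf a}-\tfrac12\operatorname{tr}R\wedge R .$$
Define
$$\rho=e^{-\phi}\sqrt{|g|},\qquad P_{ab}=R_{ab}+\nabla_a\nabla_b\phi,\qquad \Sigma=R+3\nabla^2\phi-2(\nabla\phi)^2+\tfrac13C^2,\tag{1}$$
$$\begin{aligned}\mathcal L={}&\tfrac12R_{abcd}R_{abcd}-P_{ab}P_{ab}+kF^{\mathsf a}_{ab}F^{\mathsf a}_{ab}+\tfrac23C_{abc}\mathcal H_{abc}-\tfrac1{12}(dC)^2\\&-C_{abe}C_{cde}\Big(R_{abcd}+2\nabla_aC_{bcd}-\tfrac13C_{acf}C_{bdf}\Big).\end{aligned}\tag{2}$$
With one further scalar $\tau$, the action
$$I=\int d^dx\,\rho\,\big[\mathcal L+2\tau\Sigma+(d-10)\tau^2\big]\tag{3}$$
is Weyl invariant. Our main result is that the anomaly free backgrounds are exactly its stationary points in the gauge $\tau=0$, with $h=-P$.

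Two ideas come from earlier work. Hohm, Siegel and Zwiebach [11] obtained an exact spacetime action from the operator products of a bosonic chiral theory. Imposing closure on a general supercurrent with constant coefficients gives the superconformal master equation [12].

### 1.1 Outline

Section 2 reviews the model. In section 3 we write down the general supercurrent, cancel the gauge anomaly and derive the field equations. Section 4 proves Weyl invariance, recovers the results of [3,4] and constructs plane wave solutions. The one long operator product is computed in the appendices.

## 2 Review

### 2.1 The heterotic ambitwistor string

The matter fields have the OPEs
$$p_\mu(z)X^\nu(w)\sim\frac{\delta_\mu^\nu}{z-w},\quad \psi^a(z)\psi^b(w)\sim\frac{\eta^{ab}}{z-w},\quad j^{\mathsf a}(z)j^{\mathsf b}(w)\sim\frac{k\delta^{\mathsf{ab}}}{(z-w)^2}+\frac{f^{\mathsf{abc}}j^{\mathsf c}}{z-w},$$
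where $p=-\Pi$ in the notation of [4]. Operators are normal ordered polynomials in these fields and their derivatives, with coefficients smooth in $X$. All statements are local in spacetime.

Frame indices $a,b,\dots$ are contracted with $\eta$, whatever their position. Squares and dots of tensors are full contractions without factorials. We take $(dB)_{abc}=3\nabla_{[a}B_{bc]}$ and $(dC)_{abcd}=4\nabla_{[a}C_{bcd]}$.

As in [2,4], the dilaton enters the matter stress tensor,
$$T=p_\mu\partial X^\mu+\tfrac12\partial\psi^a\psi^a+T_j-\tfrac12\partial^2\log\rho ,$$
and the BRST charge keeps its flat space ghost structure,
$$Q=\oint c\,(T+T_{\rm gh})+bc\,\partial c+\gamma\,G+\tfrac12\bar c\,H-\bar b\,\gamma^2 .\tag{4}$$
Here $T_j$ belongs to the current algebra, $T_{\rm gh}$ to the $\bar b\bar c$ and $\beta\gamma$ ghosts, and $G,H$ are matter operators of weights $\frac32$ and $2$.

The condition $Q^2=0$ is equivalent to closure of the constraint algebra, as one sees by commuting $Q^2$ with pairs of antighost modes. The current algebra must have central charge $\mathfrak c=41-\frac52d$, the operators $G$ and $H$ must be primary, and
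$$G(z)G(w)\sim\frac{H}{z-w},\qquad G(z)H(w)\sim0,\qquad H(z)H(w)\sim0.\tag{5}$$

### 2.2 Operators of weight one

Write $a(z)b(w)=\sum_n (a_{(n)}b)(w)\,(z-w)^{-n-1}$. We use the standard identities [13]
$$\begin{gathered}[a_{(m)},b_{(n)}\}=\sum_{i\ge0}\binom mi(a_{(i)}b)_{(m+n-i)},\qquad a_{(n)}\partial b=\partial(a_{(n)}b)+n\,a_{(n-1)}b,\\ b_{(n)}a=-(-1)^{|a||b|}\sum_{i\ge0}\frac{(-1)^{n+i}}{i!}\,\partial^i(a_{(n+i)}b).\end{gathered}\tag{6}$$
There are no matter operators of negative weight, and those of weight zero are functions of $X$.

The general operator of weight one is
$$u=p_\mu\xi^\mu+\varepsilon^{\mathsf a}j^{\mathsf a}+\tfrac12\lambda_{ab}\psi^a\psi^b+\alpha_\mu\partial X^\mu .$$
Collect $\epsilon=(\varepsilon,\lambda,m)\in\mathfrak g\oplus\mathfrak{so}(d)\oplus\mathfrak{gl}(d)$, where $m^\mu{}_\nu=-\partial_\nu\xi^\mu$. Give this Lie algebra the invariant form
$$(\epsilon,\epsilon')=k\,\varepsilon^{\mathsf a}\varepsilon'^{\mathsf a}+\tfrac12\operatorname{tr}\lambda\lambda'-\operatorname{tr}mm' .\tag{7}$$
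The last two terms come from double contractions. Wick's theorem gives
$$\langle u,u'\rangle:=u_{(1)}u'=\alpha(\xi')+\alpha'(\xi)+(\epsilon,\epsilon'),\tag{8}$$
and the components of $[u,u']:=u_{(0)}u'$ are
$$[\xi,\xi'],\qquad \xi(\epsilon')-\xi'(\epsilon)+[\epsilon,\epsilon'],\qquad \pounds_\xi\alpha'-\iota_{\xi'}d\alpha+(d\epsilon,\epsilon').\tag{9}$$
Finally,
$$T_{(2)}u=\operatorname{div}\xi:=\rho^{-1}\partial_\mu(\rho\,\xi^\mu).$$
We write $\Box=\operatorname{div}\nabla$ on functions, and $\simeq$ for equality up to such a divergence. The link between brackets like (9) and Chern–Simons terms is known from curved $\beta\gamma$ systems [14] and double field theory [15].

## 3 Heterotic ambitwistor strings at non-zero level

### 3.1 The worldsheet model

Every operator of weight $\frac32$ has a unique expression
$$G=\psi^aE_a+\tfrac16Y_{abc}\psi^a\psi^b\psi^c+\partial(v_a\psi^a),\qquad E_a=p_\mu e_a^\mu+A_a^{\mathsf a}j^{\mathsf a}+b_{a\mu}\partial X^\mu.\tag{10}$$
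Since $T_{(2)}G=(\operatorname{div}e_a+v_a)\psi^a$, it is primary exactly when $v_a=-\operatorname{div}e_a$. We impose this from now on.

Our only further assumption is that $e_a^\mu$ is invertible, so that it is the orthonormal frame of a metric. Let $\Gamma$ and $\omega$ be the Levi-Civita and spin connections, with $\nabla_a\chi_b=e_a\chi_b+\omega_{abc}\chi_c$ and $R_{ab}=R_{cacb}$. Set
$$\Omega_{abc}=3\omega_{[abc]},\qquad C=Y-\Omega,\qquad \hat\omega_{abc}=\omega_{abc}+C_{abc}.$$
Then $[e_a,e_b]=f_{abc}e_c$ with $f_{abc}=\omega_{cab}-\Omega_{abc}$.

Identify $\chi=\chi_a\psi^a$ with the vector field $\chi_ae_a$, and abbreviate $u\circ f=u_{(-1)}f$. Contracting with (10) gives
$$G_{(1)}\chi=\operatorname{div}\chi,\qquad G_{(0)}\chi=E_a\circ\chi_a+\big(e_b\chi_c+\tfrac12\chi_aY_{abc}\big)\psi^b\psi^c.\tag{11}$$
The triple pole of $G$ with itself is
$$S:=G_{(2)}G=\langle E_a,E_a\rangle-\tfrac16Y^2+4e_av_a-2v_av_a .\tag{12}$$

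### 3.2 Cancelling the gauge anomaly

The zero mode of a weight one operator is a derivation of all OPEs. Therefore $\delta G=u_{(0)}G$ and $\delta T=u_{(0)}T$ relate equivalent models. We determine what this does to the fields.

First, $\delta T=-\frac12\partial^2\operatorname{div}\xi$, so $\rho$ is a density. Next, $\delta\chi_a=\xi(\chi_a)+\lambda_{ab}\chi_b$ and $\delta(G_{(0)}\chi)=[u,G_{(0)}\chi]$. The first entry of (9) then shows that $e_a$ transforms as a frame. In particular $\nabla\chi$ is covariant.

Normal ordering gives $(p_\mu e^\mu_a)\circ\chi_a=p_\mu\chi^\mu+\partial e_a^\mu\,\partial_\mu\chi_a$. Up to terms proportional to $\nabla\chi$, the three components of $G_{(0)}\chi$ are thus $\chi^\mu$, $\chi^\mu\hat{\mathbb A}_\mu$ and $\chi^\mu\tilde b_{\mu\nu}$, where
$$\hat{\mathbb A}=(A,\hat\omega,\Gamma),\qquad \tilde b_{a\nu}=b_{a\nu}-\omega_{\mu ba}\,\partial_\nu e_b^\mu .$$
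Compare with (9) at a point where $\nabla\chi=0$. The terms containing $\xi(\nabla\chi)$ cancel between the two sides, leaving
$$\delta\hat{\mathbb A}=\pounds_\xi\hat{\mathbb A}-d\epsilon+[\epsilon,\hat{\mathbb A}],\qquad \delta\tilde b_{\mu\nu}=\pounds_\xi\tilde b_{\mu\nu}-(d\alpha)_{\mu\nu}+(\hat{\mathbb A}_\mu,\partial_\nu\epsilon).$$
Here $\pounds_\xi$ acts only on the form index of $\hat{\mathbb A}$. Thus $A$ is a connection and $C$ is a tensor.

Now define a symmetric $h$ and an antisymmetric $B$ by
$$2\tilde b_{\mu\nu}=h_{\mu\nu}+B_{\mu\nu}-(\hat{\mathbb A}_\mu,\hat{\mathbb A}_\nu)+C_{[\mu}{}^{ab}\,\omega_{\nu]ab}.\tag{13}$$
The inhomogeneous terms cancel in $\delta h$, so $h$ is a tensor. By (8),
$$h(\chi,\chi')=\langle G_{(0)}\chi,G_{(0)}\chi'\rangle\quad\text{at points where }\nabla\chi=\nabla\chi'=0.\tag{14}$$
With $\mathbb A=(A,\omega,\Gamma)$, the two-form transforms as
$$\delta B=\pounds_\xi B-2\,d\alpha+(\mathbb A\wedge d\epsilon).\tag{15}$$
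This is a Green–Schwarz transformation [16]. Its covariant field strength is
$$\mathcal H=dB+(\mathbb A\wedge d\mathbb A)+\tfrac13(\mathbb A\wedge[\mathbb A\wedge\mathbb A]),\tag{16}$$
and (7) gives the Bianchi identity quoted in the introduction.

A gauge transformation of $A$, accompanied by (15), is therefore an automorphism of the worldsheet theory at every level. The remaining anomaly conditions must be covariant.

### 3.3 Field equations as an anomaly

Put $H=G_{(0)}G$, as (5) requires. It costs nothing to study a slightly more general algebra, with a constant $\tau$:
$$G(z)G(w)\sim\frac{10\tau}{(z-w)^3}+\frac H{z-w},\qquad G(z)H(w)\sim\frac{3\tau G}{(z-w)^2}+\frac{\tau\,\partial G}{z-w}.\tag{17}$$

At $\tau=0$ this implies the other conditions on $H$. Indeed $T_{(2)}H=G_{(1)}G$ and $T_{(3)}H=\frac32S$ vanish, and $H_{(n)}=\{G_{(0)},G_{(n)}\}$ annihilates $H$ for $n\ge0$.

At $\tau\neq0$, the operators $G/\sqrt\tau$ and $H/2\tau$ generate the $N=1$ superconformal algebra with central charge 15, and commute with $T-H/2\tau$. These are the constraints of the heterotic chiral string [17], whose tension is proportional to $\tau$.

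A direct evaluation of the $GH$ OPE would be very long. We show instead that it is the gradient of a scalar functional.

Suppose that $S=10\tau$. Then $G_{(1)}G=\frac12\partial S=0$, and (6) gives
$$H_{(0)}=2G_{(0)}^2,\qquad H_{(1)}=\{G_{(0)},G_{(1)}\},\qquad H_{(2)}=2G_{(1)}^2 .$$
Set $W=G_{(1)}H$. Acting on $G$, we find $H_{(0)}G=2G_{(0)}H$, $H_{(1)}G=W$ and $H_{(2)}G=0$. Skew symmetry then gives $G_{(0)}H=-2G_{(0)}H+\partial W$, so that
$$G(z)H(w)\sim\frac{W}{(z-w)^2}+\frac{\partial W}{3(z-w)}.\tag{18}$$
The operator $W$ is primary, because $T_{(2)}$ commutes with $G_{(1)}$ and annihilates $H$. Hence (17) is equivalent to $S=10\tau$ and $W=3\tau G$.

Consider now the spacetime function
$$L=H_{(3)}H.$$
Vary the fields with compact support, without requiring the variation to preserve $S$. By skew symmetry, $\delta H=2G_{(0)}\delta G+\partial u$ for some $u$ of weight one. The second term contributes a divergence, since by (11)
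$$H_{(3)}\partial u=3H_{(2)}u=6\operatorname{div}(G_{(1)}u).$$
For the first term, $\delta G_{(3)}H$ has negative weight and vanishes. Thus
$$(G_{(0)}\delta G)_{(3)}H=\delta G_{(3)}G_{(0)}H=\tfrac13\,\delta G_{(3)}\partial W=\delta G_{(2)}W .$$
This gives $\delta L\simeq4\,\delta G_{(2)}W$. The same calculation with $G$ in place of $\delta G$ gives $L=G_{(2)}W$. Also $\delta S=2\,\delta G_{(2)}G$. It follows that, wherever $S=10\tau$, the functional
$$\tilde I=\int\rho\,(L-6\tau S+30\tau^2)$$
has the variation
$$\delta\tilde I=\int\rho\,\Big[4\,\delta G_{(2)}(W-3\tau G)+\delta\log\rho\;\,G_{(2)}(W-3\tau G)\Big].\tag{19}$$

So $W=3\tau G$ makes $\tilde I$ stationary. For the converse, write the primary $W-3\tau G$ in the form (10) with coefficients $e',A',b',Y',v'$. The pairing in (19) is the polarisation of (12). Varying $b$ gives $e'=0$, and hence $v'=0$. Varying $Y$ and $A$ then gives $Y'=0$ and $kA'=0$. Varying $e$ finally gives $b'=0$. For $k\ne0$, the algebra (17) therefore holds if and only if $S=10\tau$ and $\tilde I$ is stationary.

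It remains to evaluate two scalars. Appendix B shows that, for arbitrary fields,
$$S=h_{aa}+P_{aa}+\Sigma,\qquad L\simeq3(h+P)^2-3\mathcal L .\tag{20}$$
Completing the square,
$$\tilde I=3\int\rho\,(h+P-\tau g)^2-3I .$$
The change of variables from $(e,\rho,A,b,Y)$ to $(e,\phi,A,h,B,C)$ is local and has a local inverse, so it preserves stationary points. The $h$ equation is $h=\tau g-P$. With this, $S=10\tau$ becomes $\Sigma=(10-d)\tau$, which is the equation obtained by varying $\tau$ in (3). We have proved:

**Theorem 1 (Anomaly cancellation).** *Let $k\ne0$, let $\tau$ be constant, and let $G$ be any primary of weight $\frac32$ with invertible $e_a^\mu$, parametrised by (10) and (13). The algebra (17) holds if and only if*
$$h_{ab}=\tau\,\eta_{ab}-R_{ab}-\nabla_a\nabla_b\phi$$
*and $(e,\phi,A,B,C,\tau)$ solves all Euler–Lagrange equations of the action (3).*

*In particular, the heterotic ambitwistor string has $Q^2=0$ if and only if $\mathfrak c=41-\frac52d$, $H=G_{(0)}G$, $h=-P$, $\Sigma=0$, and $\int\rho\,\mathcal L$ is stationary.*

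For example, the $B$ and $A$ equations are
$$y_{bc}:=e^{\phi}\nabla_a(e^{-\phi}C_{abc})=0,\qquad e^\phi D_a(e^{-\phi}F_{ab})=C_{bcd}F_{cd}.$$

## 4 The spacetime theory

Here and in the appendices we abbreviate $M_{ab}=C_{acd}C_{bcd}$ and
$$\begin{aligned}J_1&=\nabla_aC_{bcd}\nabla_bC_{acd},& J_2&=R_{abcd}C_{abe}C_{cde},\\ J_3&=C_{abe}C_{cde}\nabla_aC_{bcd},& J_4&=C_{abe}C_{cde}C_{acf}C_{bdf}.\end{aligned}$$
Expanding $dC$, and commuting derivatives after an integration by parts, gives
$$(dC)^2=4(\nabla C)^2-12J_1,\qquad J_1\simeq y^2-P\cdot M+J_2 .\tag{21}$$

### 4.1 Weyl invariance

Keep $A_\mu$ fixed and let
$$\delta g_{\mu\nu}=2\sigma g_{\mu\nu},\quad\delta\phi=(d-4)\sigma,\quad\delta C_{\mu\nu\kappa}=2\sigma C_{\mu\nu\kappa},\quad\delta\tau=-2\sigma\tau-\Box\sigma .$$
The gravitational Chern–Simons terms change by an exact form, because $\operatorname{tr}(\delta\omega\wedge R)$ and $\operatorname{tr}(\delta\Gamma\wedge R)$ vanish by the first Bianchi identity. We can therefore choose $\delta B$ so that $\delta\mathcal H=-2\,d(\iota_{\nabla\sigma}C)$.

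Terms with undifferentiated $\sigma$ cancel against $\delta\rho=4\sigma\rho$, and we omit them. With subscripts on $\sigma$ and $\phi$ denoting covariant derivatives,
$$\delta P_{ab}=-2\sigma_{ab}-\eta_{ab}\Box\sigma-2\sigma_{(a}\phi_{b)},\qquad\delta\Box\phi=(d-4)\Box\sigma+2\sigma_a\phi_a .$$
Since $\Sigma=P_{aa}+2\Box\phi+\frac13C^2$, this gives $\delta\Sigma=(d-10)\Box\sigma$.

Next use $\delta(\mathrm{Riem}^2)=-8R_{ab}\sigma_{ab}$ and $\phi_{ab}\sigma_{ab}\simeq\Box\phi\,\Box\sigma-P_{ab}\phi_a\sigma_b$. The terms of (2) vary as
$$\begin{aligned}\delta\big(\tfrac12\mathrm{Riem}^2-P^2\big)&\simeq2(P_{aa}+2\Box\phi)\Box\sigma,\\ \delta\big(-\tfrac1{12}(dC)^2\big)&\simeq\tfrac23C^2\Box\sigma-4\sigma_{ab}M_{ab}-4\sigma_aC_{abc}y_{bc},\\ \delta\big(-J_2+\tfrac23C\cdot\mathcal H\big)&\simeq4\sigma_{ab}M_{ab}+4\sigma_aC_{abc}y_{bc},\end{aligned}$$
while $F^2$, $J_3$ and $J_4$ are covariant. Hence $\delta\mathcal L\simeq2\Sigma\,\Box\sigma$. This cancels against the variation of $2\tau\Sigma+(d-10)\tau^2$.

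The finite transformation of $\tau$ is $\tau\to e^{-3\sigma}(\tau-\Box)e^\sigma$. The gauge $\tau=0$ is reached by solving the linear equation $\Box e^\sigma=\tau e^\sigma$, which has positive local solutions in Euclidean and Lorentzian signature. Together with Theorem 1 this gives:

**Theorem 2 (Weyl invariance).** *The action (3) is Weyl invariant in every dimension. For $k\neq0$, critical $\mathfrak c$ and Euclidean or Lorentzian signature, each of its solutions is locally Weyl equivalent to an anomaly free background of the heterotic ambitwistor string. This includes every solution of the finite tension algebra (17).*

### 4.2 Flat backgrounds

Take $e_a^\mu=\delta_a^\mu$ and $\phi=C=h=\tau=0$. Then
$$G=\psi^\mu\Big(p_\mu+A^{\mathsf a}_\mu j^{\mathsf a}+\tfrac12\big(B_{\mu\nu}-kA^{\mathsf a}_\mu A^{\mathsf a}_\nu\big)\partial X^\nu\Big)$$
and $S=0$ identically. Equation (19) therefore holds off shell. Varying $b$, $A$ and $C$ in turn yields
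$$W=3\,\psi^\nu j^{\mathsf a}D^\mu F^{\mathsf a}_{\mu\nu}+\tfrac12\mathcal H_{\mu\nu\kappa}\psi^\mu\psi^\nu\psi^\kappa+(\psi\,\partial X\text{ terms}).$$

Our $G$ has the opposite overall sign to that of [3,4]. Allowing for this, the first term is their Yang–Mills anomaly. For abelian $A$ and $B=0$, the second is their Chern–Simons term $-\frac{3k}2A_\mu F_{\nu\kappa}\psi^\mu\psi^\nu\psi^\kappa$. Both coefficients agree.

One can also see why a flat metric is not enough. For $k\neq0$, the dilaton and metric equations on this background require $F^2=0$ and a vanishing Yang–Mills stress tensor. For a compact gauge group and real fields, in either signature, this forces $F=0$.

### 4.3 Plane waves

Let $i=1,\dots,d-2$, take $\phi=B=C=\tau=0$, and set
$$ds^2=2\,du\,dv+\mathcal K(u,x)\,du^2+dx^idx^i,\qquad A=x^ia_i(u)\,du,$$
with arbitrary $\mathfrak g$-valued profiles $a_i$.

The Yang–Mills equation holds. All Chern–Simons terms vanish, because $A$ and $\omega$ are proportional to $du$ and $\Gamma$ is strictly triangular. All scalar invariants vanish, as do all rank two tensors quadratic in the Riemann tensor. Only the metric equation remains.

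To find it, write $\frac12\mathrm{Riem}^2-\mathrm{Ric}^2$ as $\mathrm{Ric}^2-\frac12R^2$ plus half the Gauss–Bonnet term. The variation of the latter is quadratic in the curvature and drops out. We obtain
$$\nabla^2R_{\mu\nu}+2kF^{\mathsf a}_{\mu\kappa}F^{\mathsf a}_\nu{}^\kappa=0 .$$
Since $R_{uu}=-\frac12\partial_i\partial_i\mathcal K$, this reads $(\partial_i\partial_i)^2\mathcal K=4k\,a_i^{\mathsf a}a_i^{\mathsf a}$. It is solved by
$$\mathcal K=\mathcal K_{ij}(u)\,x^ix^j+\frac{k\,a^{\mathsf a}_i(u)a^{\mathsf a}_i(u)}{2d(d-2)}\,|x|^4$$
for any $\mathcal K_{ij}$. Every gauge theory plane wave of [4], and its non-abelian version, thus extends to an exact background at every level. Compactly supported profiles give sandwich waves.

### 4.4 Discussion

In $d=10$, the field $\tau$ is a Lagrange multiplier for the Weyl covariant constraint $\Sigma=0$. In the gauge $\phi=0$, the quadratic part of the Lagrangian in (3) is
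$$\mathrm{Ric}^2+\big(2\tau-\tfrac12R\big)R+kF^2+\tfrac23C\cdot dB-\tfrac1{12}(dC)^2 .$$
These are the structures in the free action of [9], including its scalar multiplying $R$.

The $B$ equation makes $e^{-\phi}{*C}$ the field strength of a six-form. A metric, a scalar and a six-form, subject to Weyl invariance and one differential constraint, are the bosonic fields of ten-dimensional conformal supergravity [18]. An $R^2$ action for that multiplet was constructed by de Roo [19]. We expect it to agree with (3), but have not compared them term by term.

In $d=4$, eliminating $\tau$ gives $\mathcal L+\frac16\Sigma^2$. For constant $\phi$ and $C=0$ this equals $\frac12\mathrm{Weyl}^2+kF^2$. The scalar dual to $C$ multiplies $kF\wedge F-\frac12\operatorname{tr}R\wedge R$. These are couplings of Berkovits–Witten type [7,8].

Weyl invariance was not used in deriving (2), so it checks the calculation. It does not test the terms cubic and quartic in $C$, but the following rewriting does. Let $\check R$ be the curvature of $\omega-C$. Regard $C$ as an $\mathfrak{so}(d)$-valued one-form and set
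$$\check{\mathcal H}=\mathcal H+2(C\wedge R)-(C\wedge DC)+\tfrac13(C\wedge[C\wedge C]),$$
so that $d\check{\mathcal H}=kF\wedge F-\frac12\operatorname{tr}\check R\wedge\check R$. Expansion gives
$$\begin{aligned}\tfrac12\check R_{abcd}\check R_{abcd}&=\tfrac12\mathrm{Riem}^2+(\nabla C)^2+M^2-J_1-J_2-4J_3-J_4,\\ C\cdot\check{\mathcal H}&=C\cdot\mathcal H-3J_2+3J_3+2J_4 .\end{aligned}$$
By (21),
$$\mathcal L\simeq\tfrac12\check R_{abcd}\check R_{abcd}+kF^2+\tfrac23C\cdot\check{\mathcal H}-(P-M)^2-2y^2-\tfrac13(dC)^2 .$$
The torsionful connection appears on the same footing as the gauge field, as in the heterotic effective action [20]. The last three terms are squares of the NS-NS tensor field equations and Bianchi identity for the three-form $2C$.

## 5 Conclusions

The heterotic ambitwistor string gives exact non-linear field equations without any decoupling limit. Its gauge anomaly is cancelled by the two-form in the $\psi\,\partial X$ part of the supercurrent. Its remaining anomalies are the equations of the action (3), which also governs the chiral string at finite tension.

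We have treated Neveu–Schwarz backgrounds, locally in spacetime, with the ghost structure (4). Spacetime fermions, global anomalies and integrated vertex operators on these backgrounds remain open. The waves of section 4.3 are a natural setting in which to extend the amplitudes of [4] to $k\neq0$.

## Appendix A: Operator product identities

For weight one operators $u,u'$ with vector parts $\xi,\xi'$, equation (6) implies
$$\begin{gathered}[u,u']+[u',u]=\partial\langle u,u'\rangle,\qquad \xi\langle u',u''\rangle=\langle[u,u'],u''\rangle+\langle u',[u,u'']\rangle,\\ \langle\partial f,u\rangle=\xi(f),\qquad\langle u\circ f,u'\rangle=f\langle u,u'\rangle+[\xi',\xi]f,\\ \langle u\circ f,u'\circ f'\rangle=ff'\langle u,u'\rangle+f[\xi,\xi']f'-f'[\xi,\xi']f-\xi(f')\,\xi'(f),\\ u''_{(2)}(u_{(-1)}u')=\langle[u'',u],u'\rangle-2\xi'\langle u'',u\rangle .\end{gathered}\tag{A1}$$

Define
$$\kappa_{ab}=\langle E_a,E_b\rangle,\qquad Z_{ab}=[E_a,E_b]-\tfrac12\partial\kappa_{ab},\qquad N=E_{a(-1)}E_a .$$
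The operator $Z_{ab}$ is antisymmetric, and
$$\langle[E_a,E_b],E_b\rangle=\tfrac12e_a\kappa_{bb},\qquad\langle E_a,[E_a,E_b]\rangle=e_a\kappa_{ab}-\tfrac12e_b\kappa_{aa}.$$
Commuting modes gives
$$\begin{aligned}E_{a(2)}N&=\tfrac12e_a\kappa_{bb}-2e_b\kappa_{ab},\\ E_{a(1)}N&=[[E_a,E_b],E_b]+2E_b\circ\kappa_{ab}-\partial(e_b\kappa_{ab}),\\ E_{a(0)}N&=[E_a,E_b]_{(-1)}E_b+E_{b(-1)}[E_a,E_b].\end{aligned}$$
Applying a second mode and using (A1),
$$\begin{aligned}E_{a(0)}E_{a(2)}N&=\tfrac12e_ae_a\kappa_{bb}-2e_ae_b\kappa_{ab},\\ E_{a(1)}E_{a(1)}N&=e_ae_a\kappa_{bb}-2e_ae_b\kappa_{ab}+2\kappa^2-\langle Z,Z\rangle,\\ E_{a(2)}E_{a(0)}N&=\tfrac32e_ae_a\kappa_{bb}-2e_ae_b\kappa_{ab}.\end{aligned}$$
On weight two, $N_{(3)}$ is the sum of these three products of modes. On weight one, $N_{(2)}=E_{a(1)}E_{a(0)}+E_{a(0)}E_{a(1)}$. Hence
$$\begin{gathered}N_{(3)}N=2\kappa^2-\langle Z,Z\rangle+3e_ae_a\kappa_{bb}-6e_ae_b\kappa_{ab},\\ N_{(3)}(\partial f\,\partial f)=2\,e_af\,e_af,\qquad N_{(2)}u=2e_a\langle E_a,u\rangle-\tfrac12\xi(\kappa_{aa}).\end{gathered}\tag{A2}$$

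## Appendix B: The fourth order pole

### B.1 A general frame

Let $\bar e_a=e_a-v_a$, so that $\operatorname{div}\xi=\bar e_a\xi_a$. The operator $\bar e_a$ is the Lie derivative on densities, and so
$$[\bar e_a,\bar e_b]\,s=\bar e_c(f_{abc}\,s).\tag{B1}$$
Contracting the fermions in (10) and using (11), we find
$$H=\mathcal T+K_{ab}\psi^a\psi^b+\partial(z_{ab}\psi^a\psi^b)+t_{ab}\,\partial\psi^a\psi^b+q_{abcd}\psi^a\psi^b\psi^c\psi^d,$$
where
$$\begin{aligned}\mathcal T&=N+\tfrac1{12}\partial Y\cdot\partial Y+\partial U,& U&=E_a\circ v_a-\tfrac1{24}\partial(Y^2),\\ K_{ab}&=Z_{ab}+E_c\circ Y_{cab}-\tfrac12\partial Y_{cd[a}Y_{b]cd},& t_{ab}&=\kappa_{ab}-\tfrac12Y_{acd}Y_{bcd},\\ z_{ab}&=e_{[a}v_{b]}-\tfrac12\bar e_cY_{cab},& q_{abcd}&=\tfrac13e_{[a}Y_{bcd]}+\tfrac14Y_{e[ab}Y_{cd]e}.\end{aligned}$$
The vector part of $K_{ab}$ is $\hat\omega_{cab}e_c$. Equation (B1) with $s=1$ gives $z_{ab}=-\frac12\bar e_c\hat\omega_{cab}$.

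All fermions must contract in $L=H_{(3)}H$, so there are no cross terms between the four sectors $\mathcal T$, $(K,z)$, $t$ and $q$. The last two contribute $t^2+24q^2$. The second contributes
$$-2\langle K,K\rangle-12\hat\omega_{cab}e_cz_{ab}+12z^2=-2\langle K,K\rangle-12z^2-12\bar e_c(\hat\omega_{cab}z_{ab}).$$
The first contributes $N_{(3)}N+\frac13(e_aY)^2+6N_{(2)}U-6\langle U,U\rangle$. By (A1),
$$\begin{aligned}\langle E_a,U\rangle&=\kappa_{ab}v_b+[e_a,e_b]v_b-\tfrac1{24}e_a(Y^2),\\ \langle U,U\rangle&=\kappa_{ab}v_av_b+2v_a[e_a,e_b]v_b-e_av_b\,e_bv_a-\tfrac1{12}v_ae_a(Y^2).\end{aligned}$$
Insert (A2), and eliminate $\kappa_{aa}-\frac16Y^2$ using (12). The result is the exact identity
$$\begin{aligned}L={}&t^2+2\kappa^2\\&+6\kappa_{ab}e_av_b+6e_av_b\,e_bv_a-6\bar e_a\bar e_b(\kappa_{ab}+2e_av_b)\\&-\langle Z,Z\rangle-2\langle K,K\rangle\\&+\tfrac13(e_aY)^2+24q^2\\&-12z^2-12\bar e_c(\hat\omega_{cab}z_{ab})+3\Box S .\end{aligned}\tag{B2}$$

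Two further identities hold in any frame. From (11) and (A1),
$$\langle G_{(0)}\chi,G_{(0)}\chi'\rangle=t_{ab}\chi_a\chi'_b-e_c\chi_b\,e_c\chi'_b+\hat\omega_{cab}(\chi_ae_c\chi'_b+\chi'_ae_c\chi_b),$$
so (14) gives
$$t_{ab}=h_{ab}+M_{ab}-\hat\omega_{cda}\hat\omega_{cdb}.\tag{B3}$$
Contracting Cartan's structure equation and using $v_b=e_b\phi-\omega_{ccb}$ gives
$$e_av_b=P_{ab}-\bar e_c\omega_{acb}+\omega_{cda}\omega_{dcb}.\tag{B4}$$

### B.2 Covariant form

Under the transformations of section 3.2, $\delta L=\xi(L)$ and $\delta S=\xi(S)$. Both are therefore scalars. We may evaluate them at the origin of Riemann normal coordinates, in radial gauge for $\omega$ and $A$, since the required transformation is connected to the identity.

At the origin $\omega$, $A$, $\Gamma$, $\partial_\mu e_a^\nu$ and $e_a\Omega$ vanish, and
$$e_a\omega_{bcd}=\tfrac12R_{abcd},\quad t=h,\quad\kappa=h+\tfrac12M,\quad e_av_b=P_{ab}-\tfrac12R_{ab},\quad z=-\tfrac12y .$$
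Substitution in (12) proves the first equation of (20).

In (B2) we can drop complete contractions of the types $C\,\nabla\mathrm{Riem}$, $\nabla C\,\mathrm{Riem}$ and $C\,\nabla\phi\,\mathrm{Riem}$. Each vanishes because $R_{a[bcd]}=0=R_{[ab]}$. We also use $R_{abcd}R_{acbd}=\frac12\mathrm{Riem}^2$ and $R_{acbd}C_{abe}C_{cde}=\frac12J_2$. We now take the five lines of (B2) in turn.

**First line.** This is
$$3h^2+2h\cdot M+\tfrac12M^2.\tag{B5}$$

**Second line.** By (B1), (B3) and (B4), and dropping terms linear in $C$,
$$\bar e_b(\kappa_{ab}+2e_av_b)=\bar e_b(\Theta_{ab}+\Xi_{ab}),$$
where $\Theta=h+\frac12M+2P$ and
$$\Xi_{ab}=\tfrac12\Omega_{acd}\Omega_{bcd}-\omega_{cda}\omega_{cdb}+2\omega_{cda}\omega_{dcb}+\omega_{acd}f_{cdb}.$$
Since $\Theta$ is a tensor, $\bar e_b\Theta_{ab}+\omega_{bac}\Theta_{cb}$ is a vector. Hence $\bar e_a\bar e_b\Theta_{ab}\simeq-\frac12R_{ab}\Theta_{ab}$.

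In $\bar e_a\bar e_b\Xi_{ab}$, one derivative must act on each factor. The four terms give
$$0,\qquad-\tfrac14\mathrm{Ric}^2-\tfrac18\mathrm{Riem}^2,\qquad\tfrac12\mathrm{Ric}^2+\tfrac12\mathrm{Riem}^2,\qquad-\tfrac14\mathrm{Riem}^2 .$$
The second line is therefore
$$6\kappa\cdot(P-\tfrac12\mathrm{Ric})+6(P-\tfrac12\mathrm{Ric})^2+3\,\mathrm{Ric}\cdot(\kappa+2P)-\tfrac32\mathrm{Ric}^2-\tfrac34\mathrm{Riem}^2 .$$
The explicit Ricci tensors cancel, leaving
$$6h\cdot P+3M\cdot P+6P^2-\tfrac34\mathrm{Riem}^2.\tag{B6}$$

**Third line.** By (8) and (9),
$$\langle Z,Z\rangle=kF^2-e_df_{abc}\,e_cf_{abd}=kF^2+\tfrac14\mathrm{Riem}^2 .$$
Using also (13) and (16),
$$C_{abc}\langle Z_{ab},E_c\rangle=3C_{abc}\partial_ab_{bc}=\tfrac12C\cdot\mathcal H-\tfrac34J_2 .$$
By (A1),
$$\langle K,K\rangle=\langle Z,Z\rangle+2C_{abc}\langle Z_{ab},E_c\rangle+\kappa\cdot M-J_1-J_3 .$$
The third line is therefore
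$$-3kF^2-\tfrac34\mathrm{Riem}^2-2C\cdot\mathcal H-2h\cdot M-M^2+2J_1+3J_2+2J_3.\tag{B7}$$

**Fourth line.** We have $24q^2=\frac16(dC)^2+4J_3+\frac12M^2-J_4$. With (21), the line is
$$(\nabla C)^2-2J_1+4J_3+\tfrac12M^2-J_4.\tag{B8}$$

**Fifth line.** The middle term equals $6\bar e_c(\hat\omega_{cab}\,\bar e_d\hat\omega_{dab})$. Its part without $C$ vanishes, because $\omega=0=e_c\omega_{cab}$ at the origin. For the part quadratic in $C$, use
$$C_{cab}\,\bar e_dC_{dab}=C_{cab}\,y_{ab}-2\omega_{dae}C_{cab}C_{deb}.$$
The first term gives a divergence, and the second gives $-6R_{cdae}C_{cab}C_{deb}=-3J_2$. Up to divergences the line is
$$-3y^2-3J_2.\tag{B9}$$

Adding (B5)–(B9),
$$L\simeq3(h+P)^2+3P^2-\tfrac32\mathrm{Riem}^2-3kF^2-2C\cdot\mathcal H+\big[(\nabla C)^2-3y^2+3M\cdot P\big]+6J_3-J_4 .$$
By (21), the square bracket is $\frac14(dC)^2+3J_2$ up to a divergence. This proves the second equation of (20).
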